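\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{subsection}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[A short proof of strong vorticity convergence]{2D Navier--Stokes with viscosity-dependent Navier slip: a short proof of strong vorticity convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demmel recently proved that the vorticity of two-dimensional Navier--Stokes flow with Navier friction converges strongly, along a subsequence, as the viscosity vanishes. His theorem covers initial vorticity in $L^p$ for every $p>1$ and friction coefficients that grow like a small negative power of the viscosity. We give a shorter proof. The kinetic energy bound implies that the excess of the vorticity over a suitable level satisfies a linear inequality at the boundary. One continuity argument for the mass of this excess then replaces the multistage bootstrap of the original proof. For $p>2$, the argument also allows faster growth of the friction.
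\end{abstract}

\maketitle

\section{Introduction}
On a smooth, bounded, simply connected domain $\Omega\subset\R^2$, incompressible flow with viscosity $\nu\in(0,1)$ and Navier friction at the wall is governed by
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_t u^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla\pi^\nu=\nu\Delta u^\nu,\quad \diverg u^\nu=0 &&\text{in }(0,T)\times\Omega,\\
&u^\nu\cdot n=0,\quad 2(Du^\nu)_Sn\cdot\tau+\alpha^\nu u^\nu\cdot\tau=0 &&\text{on }(0,T)\times\partial\Omega,\\
&u^\nu(0)=u_0 &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $n$ is the outer unit normal, $\tau=n^\perp$, $(Du^\nu)_S$ is the symmetric gradient, and $\alpha^\nu\in C^2(\partial\Omega)$ is a friction coefficient of arbitrary sign. With $\kappa$ the curvature of the boundary, the vorticity $\omega^\nu=\curl u^\nu$ of a sufficiently regular solution satisfies
\begin{equation}\label{vort}
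\left\{
\begin{aligned}
&\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu &&\text{in }(0,T)\times\Omega,\\
&\omega^\nu=(2\kappa-\alpha^\nu)u^\nu\cdot\tau &&\text{on }(0,T)\times\partial\Omega,
\end{aligned}\right.
\end{equation}
see \cite[Lemma 2.1]{clopeau}. It determines the velocity through the Biot--Savart law $u^\nu=K_\Omega(\omega^\nu)$. Setting $\nu=0$ leads to the Euler system
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t u+(u\cdot\nabla)u+\nabla\pi=0,\quad\diverg u=0 &&\text{in }(0,T)\times\Omega,\\
&u\cdot n=0 &&\text{on }(0,T)\times\partial\Omega,\\
&u(0)=u_0 &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}

For fixed friction, convergence of the velocities as $\nu\to0$ is due to Clopeau, Mikeli\'c, and Robert \cite{clopeau} when the initial vorticity is bounded, and to Lopes Filho, Nussenzveig Lopes, and Planas \cite{lopes} when it lies in $L^p(\Omega)$ with $p>2$. In that range the vorticities converge strongly too \cite{chemetov,demmel-wiedemann}. In the absence of boundaries, they do so for all $p>1$ \cite{ciampa,seis}. The case $1<p\le2$ with Navier friction was left open in \cite{lopes} and was settled by Demmel \cite{demmel}, who moreover allows
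\begin{equation}\label{alpha}
\norm{\alpha^\nu}_{L^\infty(\partial\Omega)}\le C\nu^{-q},\qquad q\ge0.
\end{equation}
We give a simpler proof of his theorem, in the following slightly more general form.

\begin{thm}\label{main}
Let $T\in(0,\infty)$, $p\in(1,\infty)$, and $\omega_0\in L^p(\Omega)$. Assume \eqref{alpha}, and let $u^\nu$ be the weak solution of \eqref{ns} with $u_0=K_\Omega(\omega_0)$. Suppose that $\rho\in(1,p]$ and
\begin{equation}\label{range}
\rho q<\min\set{\frac{p-1}{2p},\ \frac12-q}.
\end{equation}
Then every sequence of viscosities tending to zero has a subsequence $\nu_k$ such that
\begin{equation*}
u^{\nu_k}\to u\ \text{ in }C([0,T];W^{1,\rho}(\Omega)),\qquad
\omega^{\nu_k}\to\omega=\curl u\ \text{ in }C([0,T];L^\rho(\Omega)).
\end{equation*}
The limit $u$ belongs to $C([0,T];W^{1,p}(\Omega))$ and solves \eqref{euler} weakly. Its vorticity is a renormalized solution of $\partial_t\omega+u\cdot\nabla\omega=0$ with $\omega(0)=\omega_0$, and $\norm{\omega(t)}_{L^p(\Omega)}=\norm{\omega_0}_{L^p(\Omega)}$ for all $t\in[0,T]$.
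\end{thm}

As in \cite[Corollary 1.2]{demmel}, no kinetic energy is lost in the limit.

\begin{cor}\label{energy-cor}
In the setting of Theorem \ref{main},
\begin{equation*}
\lim_{\nu\to0}\ \nu\int_0^T\left(\int_\Omega\abs{\nabla u^\nu}^2dx+\int_{\partial\Omega}(\abs\kappa+\abs{\alpha^\nu})\abs{u^\nu}^2\,dS\right)dt=0,
\end{equation*}
and $\norm{u(t)}_{L^2(\Omega)}$ is constant in time for every limit $u$.
\end{cor}

The hypothesis of \cite[Theorem 1.1]{demmel} is \eqref{range} with $\frac14$ in place of $\frac12-q$. It forces $q<\frac14$ and therefore implies \eqref{range}. The two conditions agree for $p\le2$, while \eqref{range} is weaker for $p>2$. For example, when $\rho=p$ it reduces to $pq<\frac{p-1}{2p}$. Some restriction is needed, since the conclusion can fail for $q=\frac12$ \cite[Lemma B.1]{demmel}. We do not claim that \eqref{range} is optimal.

\subsection{Proof strategy}
Little vorticity can enter through the wall if the normal velocity near the wall is small. This is the case once $\norm{\omega^\nu(t)}_{L^\infty(\Omega)}$ is much smaller than $\nu^{-1}$, and obtaining such a bound is the main difficulty. In \cite[Lemmas 5.1 and 5.2]{demmel}, it comes from two nonlinear interpolation inequalities and a stopping time argument with five stages: an $L^1$ bound, an $L^r$ bound that may degenerate with $\nu$, a uniform $L^r$ bound for $t\le\nu$, and separate $L^\infty$ bounds for $t\le\nu$ and for $t\ge\nu$.

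We work instead with the \emph{excess vorticity}
\begin{equation*}
w=(\abs{\omega^\nu}-M)_+,\qquad M=\nu^{-\mu},\qquad \mu>\max\set{1/p,\,2q}.
\end{equation*}
The slip velocity at a boundary point has three parts. The flow at distance more than $M^{-1/2}$ contributes $O(M^{1/2})$, by the kinetic energy bound. The nearby vorticity below the level $M$ also contributes $O(M^{1/2})$. Since $\nu^{-q}M^{1/2}\ll M$, these two parts cannot lift the boundary vorticity to the level $M$. Only the nearby excess remains, and so
\begin{equation*}
\norm{w}_{L^1(\partial\Omega)}\le C\nu^{-q}\norm{w}_{L^1(\Omega)},\qquad
\norm{w}_{L^\infty(\partial\Omega)}\le\tfrac14\norm{w}_{L^\infty(\Omega)}.
\end{equation*}
These linear inequalities (Lemma \ref{boundary}) are the new ingredient, and they hold without any bootstrap hypothesis. By the second, $w$ enjoys the $L^1$--$L^\infty$ smoothing of the heat equation. By the first, its mass stays below $\nu M$. The result is $\norm{\omega^\nu(t)}_{L^\infty(\Omega)}\le CM/t$ on all of $(0,T]$ at once. This is cruder than the smoothing rates of \cite{demmel}, which we do not recover, but it is enough for the theorem.

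The other ideas are borrowed. The quadratic test function in Lemma \ref{flux}, and the H\"older bound on the normal velocity used with it, are Demmel's \cite[Lemmas 4.1 and 5.2]{demmel}; we give the test function an explicit width that does not depend on the solution. Splitting the Poisson kernel into near and far parts, and restarting the equation at time $t/2$, also appear in \cite[Section 5]{demmel}. Kinetic energy was combined with the maximum principle for $p>2$ in \cite[Lemma 3]{lopes}, building on \cite{clopeau}. Truncation at a level is the classical device of De Giorgi and Stampacchia, and Lemma \ref{nash} is Nash's argument \cite{nash}. The passage to the limit is the stability argument of DiPerna and Lions \cite{diperna}, as used in \cite{ciampa} and \cite[Lemma A.4]{demmel}. No result of \cite{demmel} is assumed below. The background results we quote are stated in Section \ref{sec-solutions}, at the start of Section \ref{sec-linear}, and in Appendix \ref{appendix}.

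\section{Notation}
We abbreviate $\norm{\cdot}_r=\norm{\cdot}_{L^r(\Omega)}$ and put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The Biot--Savart operator is $K_\Omega(f)=\nabla^\perp\psi$, where $\Delta\psi=f$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. The space $H$ consists of the divergence-free fields in $L^2(\Omega)$ that are tangent to $\partial\Omega$, and $V=H\cap H^1(\Omega)$.

Condition \eqref{range} is equivalent to $\max\set{1/p,2q}<1-2\rho q$. We can therefore fix $\sigma$ and $\mu$ with
\begin{equation}\label{exponents}
\sigma>\rho q,\qquad \max\set{1/p,\,2q}<\mu<1-2\sigma.
\end{equation}
In particular, $0\le q<\sigma<\frac12$. We set
\begin{equation*}
M=\nu^{-\mu},\qquad
\Lambda=1+2\norm{\kappa}_{L^\infty(\partial\Omega)}+\norm{\alpha^\nu}_{L^\infty(\partial\Omega)}\le C\nu^{-q},\qquad
R=\norm{\omega_0}_p+1.
\end{equation*}
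Constants $C$ depend only on $\Omega$, $T$, $R$, the exponents, and the constant in \eqref{alpha}. ``For small $\nu$'' means for all $\nu$ below a threshold that depends only on these data.

\section{Weak and strong solutions}\label{sec-solutions}
Fix $\nu$. A function $f\in H^1(\Omega)\cap L^\infty(\Omega)$ is called \emph{compatible} if its trace equals $(2\kappa-\alpha^\nu)K_\Omega(f)\cdot\tau$. The three parts of the next theorem are \cite[Theorem 6.1]{kelliher}, \cite[Theorem 2.3]{clopeau}, and \cite[Lemma 2]{lopes}. For the last two with friction of arbitrary sign, see \cite[Section 7]{kelliher}.

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] For $u_0\in H$, problem \eqref{ns} has exactly one weak solution. This is a field $u\in C([0,T];H)\cap L^2(0,T;V)$ with $\partial_tu\in L^2(0,T;V')$ and $u(0)=u_0$ such that, for all $\phi\in V$,
\begin{equation}\label{weak}
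\frac{d}{dt}\int_\Omega u\cdot\phi\,dx=\int_\Omega(u\otimes u-\nu\nabla u):\nabla\phi\,dx+\nu\int_{\partial\Omega}(\kappa-\alpha^\nu)u\cdot\phi\,dS.
\end{equation}
\item[(ii)] If $u_0=K_\Omega(f)$ with $f$ compatible, then $u\in C([0,T];H^2(\Omega))$ and $\partial_tu\in L^2(0,T;V)$. Moreover, $\curl u$ is bounded on $(0,T)\times\Omega$ and solves \eqref{vort}.
\item[(iii)] Compatible functions are dense in $L^p(\Omega)$.
\end{enumerate}
\end{thm}

We call a solution as in (ii) \emph{admissible} if $\norm f_p\le R$. Our vorticity estimates will be derived for admissible solutions, and we drop the superscript $\nu$ for them.

\begin{lem}\label{energy}
Every weak solution satisfies $\sup_t\norm{u(t)}_2\le C\norm{u_0}_2$. In particular, $\sup_t\norm{u(t)}_2\le C$ if $u$ is admissible. For fixed $\nu$, the map $u_0\mapsto u$ is continuous from $H$ to $C([0,T];H)$.
\end{lem}
\begin{proof}
The Ladyzhenskaya and trace inequalities \cite[Section 2]{kelliher} state that
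\begin{equation}\label{lady}
\norm{z}_4^2+\norm{z}_{L^2(\partial\Omega)}^2\le C\norm z_2\norm{\nabla z}_2\qquad\text{for }z\in V.
\end{equation}
For the difference $z=u-v$ of two weak solutions, \eqref{weak} gives
\begin{equation}\label{difference}
\frac12\frac d{dt}\norm z_2^2+\nu\norm{\nabla z}_2^2=-\int_\Omega(z\cdot\nabla)v\cdot z\,dx+\nu\int_{\partial\Omega}(\kappa-\alpha^\nu)\abs z^2\,dS.
\end{equation}
The right-hand side is at most $C(\norm{\nabla v}_2+\nu\Lambda)\norm z_2\norm{\nabla z}_2$. By the inequalities of Young and Gronwall,
\begin{equation*}
\norm{z(t)}_2\le\norm{z(0)}_2\exp\left(C\nu\Lambda^2T+\frac C\nu\int_0^T\norm{\nabla v}_2^2\,ds\right).
\end{equation*}
This proves continuity. For the bounds, take $v=0$, and use $\nu\Lambda^2\le C\nu^{1-2q}\le C$ and $\norm{K_\Omega(f)}_2\le C\norm f_p$.
\end{proof}

\section{Two estimates for the advection-diffusion equation}\label{sec-linear}
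In this section, $v\in C([0,T];H^2(\Omega)\cap V)$ is a given drift, hence bounded, and we consider
\begin{equation}\label{ad}
\partial_t\theta+v\cdot\nabla\theta=\nu\Delta\theta\quad\text{in }(0,T)\times\Omega.
\end{equation}
A solution is called \emph{regular} if it is bounded, lies in $C([0,T];H^1(\Omega))$, and has $\partial_t\theta\in L^2((0,T)\times\Omega)$. No boundary condition is imposed. The vorticity of an admissible solution $u$ is a regular solution with $v=u$.

We use the following facts of linear theory; see \cite[Section 7.1]{evans} and \cite[Corollary 6.26]{lieberman}. The maximum principle holds: a solution in $C([s,t];L^2(\Omega))\cap L^2(s,t;H^1(\Omega))$ that is nonpositive at time $s$ and on $\partial\Omega$ is nonpositive. For $f\in L^2(\Omega)$, this class contains exactly one solution with zero boundary values and $\theta(s)=f$, and we write $\theta(t)=Q(t,s)f$. If $f\in C_c^\infty(\Omega)$, then $Q(\cdot,0)f$ is regular, because it is bounded and solves the heat equation with source $-v\cdot\nabla\theta\in L^2$.

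The first estimate limits the influx through the boundary.

\begin{lem}\label{flux}
Let $L>0$, and let $\nu$ be small, with a threshold that also depends on $L$. Suppose that $t\in(0,T]$ and
\begin{equation}\label{drift}
\norm{\curl v(s)}_\infty\le LM/s\qquad\text{for }0<s<t.
\end{equation}
Then every regular solution $\theta$ and every convex $\beta:\R\to[0,\infty)$ satisfy
\begin{equation*}
\int_\Omega\beta(\theta(t))\,dx\le\int_\Omega\beta(\theta(0))\,dx+12\,\nu^\sigma t^{1/3}\sup_{s\le t}\int_{\partial\Omega}\beta(\theta(s))\,dS.
\end{equation*}
\end{lem}
\begin{proof}
Since $\theta$ is bounded, we may mollify $\beta$ and assume it smooth. For $0<s<t$, put
\begin{equation*}
\ell(s)=\nu^{1-\sigma}\min\set{s,t-s}^{2/3},\qquad
\varphi(s,x)=1-\left(1-\frac{d(x)}{\ell(s)}\right)_+^2.
\end{equation*}
For small $\nu$, the layer $\set{d<\ell}$ lies in a fixed closed collar on which $d$ is smooth. Thus $\varphi(s)\in W^{2,\infty}(\Omega)$, with $\varphi=0$ and $\partial_n\varphi=-2/\ell$ on $\partial\Omega$. Test \eqref{ad} with $\beta'(\theta)\varphi$, discard the term $-\nu\beta''(\theta)\abs{\nabla\theta}^2\varphi\le0$, and integrate by parts:
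\begin{equation}\label{tested}
\frac d{ds}\int_\Omega\beta(\theta)\varphi\,dx\le\int_\Omega\beta(\theta)\,(\partial_s\varphi+v\cdot\nabla\varphi+\nu\Delta\varphi)\,dx+\frac{2\nu}\ell\int_{\partial\Omega}\beta(\theta)\,dS.
\end{equation}

We claim that the first integrand on the right is nonpositive. It vanishes outside the layer. By \eqref{exponents}, there is $\gamma\in(\frac12,1)$ with $(1+\gamma)(1-\sigma)-\mu>1$. If $x$ is in the layer and $y$ is its nearest boundary point, then $v(y)\cdot\nabla d(x)=-v(y)\cdot n(y)=0$. Hence Lemma \ref{biot} and \eqref{drift} give $\abs{v\cdot\nabla d}\le CLM\ell^\gamma/s$. In the layer we therefore have
\begin{align*}
\frac{\ell^2}2(\partial_s\varphi+v\cdot\nabla\varphi+\nu\Delta\varphi)
&=\left(1-\frac d\ell\right)\left(-d\,\ell'+\ell\,v\cdot\nabla d+\nu\ell\,\Delta d\right)-\nu\\
&\le\ell\abs{\ell'}+CLM\ell^{1+\gamma}/s+C\nu\ell-\nu\\
&\le C\left(\nu^{2-2\sigma}+L\nu^{(1+\gamma)(1-\sigma)-\mu}+\nu^{2-\sigma}\right)-\nu,
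\end{align*}
where we used $\frac23(1+\gamma)\ge1$. The three exponents in parentheses exceed $1$, so the claim holds for small $\nu$.

Now integrate \eqref{tested} over $(\eta,t-\eta)$ and let $\eta\to0$. The assertion follows because $\varphi(s)\to1$ pointwise and boundedly as $s\to0$ and as $s\to t$, and because $\int_0^t(2\nu/\ell)\,ds=12\,\nu^\sigma(t/2)^{1/3}$.
\end{proof}

The second estimate is classical.

\begin{lem}\label{nash}
The operator $Q(t,s)$ does not increase the $L^1$, $L^2$, or $L^\infty$ norm, and
\begin{equation*}
\norm{Q(t,s)f}_\infty\le\frac{C}{\nu(t-s)}\norm f_1
\end{equation*}
with an absolute constant $C$.
\end{lem}
\begin{proof}
The $L^\infty$ contraction is the maximum principle. Since $\diverg v=0$, the adjoint of $Q(t,s)$ is the corresponding operator for the drift $-v(s+t-\cdot)$, so the $L^1$ contraction follows by duality. Let $f\ne0$ and $\theta=Q(\cdot,s)f$. Nash's inequality $\norm\theta_2^4\le C\norm\theta_1^2\norm{\nabla\theta}_2^2$, valid on $H_0^1(\Omega)$ \cite{nash}, yields
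\begin{equation*}
\frac d{dt}\norm\theta_2^2=-2\nu\norm{\nabla\theta}_2^2\le-\frac{\nu\norm\theta_2^4}{C\norm f_1^2}.
\end{equation*}
This gives the $L^2$ contraction and $\norm{Q(t,s)}_{L^1\to L^2}\le C(\nu(t-s))^{-1/2}$. By duality, the same bound holds from $L^2$ to $L^\infty$. Compose the two at time $(s+t)/2$.
\end{proof}

\section{The excess vorticity}
Throughout this section, $u$ is an admissible solution with vorticity $\omega$, the operator $Q$ has drift $u$, and
\begin{equation*}
w=(\abs\omega-M)_+,\qquad m(t)=\max_{0\le s\le t}\norm{w(s)}_1.
\end{equation*}
By Theorem \ref{known}(ii), $w$ is bounded and $m$ is continuous.

\begin{lem}\label{boundary}
For small $\nu$, we have at every time
\begin{equation*}
\norm w_{L^1(\partial\Omega)}\le\Lambda\norm w_1,\qquad\norm w_{L^\infty(\partial\Omega)}\le\tfrac14\norm w_\infty.
\end{equation*}
\end{lem}
\begin{proof}
Let $\delta=M^{-1/2}$, so that $\Lambda\delta\le C\nu^{\mu/2-q}\to0$. For $y\in\partial\Omega$, write $P=P(\cdot,y)$ for the Poisson kernel and $D=\Omega\cap B_\delta(y)$. By Lemma \ref{poisson},
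\begin{equation}\label{kernel}
u\cdot\tau(y)=\int_\Omega P\omega\,dx,\qquad\int_DP\,dx\le C\delta.
\end{equation}
Choose a cutoff $0\le\chi\le1$ that equals $1$ on $B_{\delta/2}(y)$, vanishes outside $B_\delta(y)$, and has $\abs{\nabla\chi}\le C/\delta$. The far part $F=(1-\chi)P$ vanishes on $B_{\delta/2}(y)$. By Lemma \ref{poisson}, it tends to zero at $\partial\Omega$ and satisfies $\abs{\nabla F}\le C\abs{x-y}^{-2}$. Hence $F\in H_0^1(\Omega)$ with $\norm{\nabla F}_2\le C/\delta$, and Lemma \ref{energy} gives
\begin{equation*}
\abs{\int_\Omega F\omega\,dx}=\abs{\int_\Omega\nabla^\perp F\cdot u\,dx}\le\frac C\delta=C\delta M.
\end{equation*}
In the near part we use $\abs\omega\le M+w$. The boundary condition in \eqref{vort} then yields, for almost every $y$,
\begin{equation*}
\abs{\omega(y)}\le\Lambda\abs{u\cdot\tau(y)}\le C\Lambda\delta M+\Lambda\int_DPw\,dx.
\end{equation*}
For small $\nu$, the first term on the right is at most $M$, and thus
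\begin{equation*}
w(y)\le\Lambda\int_{\Omega\cap B_\delta(y)}P(x,y)\,w(x)\,dx.
\end{equation*}
Integrating in $y$ and using $\int_{\partial\Omega}P(x,y)\,dS_y=1$ proves the first inequality. By \eqref{kernel}, the right-hand side is also at most $C\Lambda\delta\norm w_\infty$, which proves the second.
\end{proof}

Thanks to the factor $\frac14$, the boundary values can be absorbed in the maximum principle.

\begin{lem}\label{smoothing}
There is a constant $C_0$ such that, for small $\nu$ and all $t\in(0,T]$,
\begin{equation*}
\norm{w(t)}_\infty\le\frac{C_0\,m(t)}{\nu t}.
\end{equation*}
\end{lem}
\begin{proof}
Let $X=\sup_{0<s\le t}s\norm{w(s)}_\infty<\infty$, and fix $s\in(0,t]$. By Lemma \ref{boundary}, $w\le X/(2s)$ on $[s/2,s]\times\partial\Omega$. The solution
\begin{equation*}
M+\frac X{2s}+Q(\cdot,s/2)\,w(s/2)
\end{equation*}
of \eqref{ad} therefore dominates $\pm\omega$ on this set, and also at time $s/2$. By the maximum principle it dominates $\abs\omega$ at time $s$. Lemma \ref{nash} now gives
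\begin{equation*}
s\norm{w(s)}_\infty\le\frac X2+\frac{C\,m(t)}\nu.
\end{equation*}
Take the supremum over $s$ and absorb $X/2$.
\end{proof}

\begin{prop}\label{sup}
Let $L=T+C_0$. For small $\nu$,
\begin{equation*}
\norm{\omega(t)}_\infty\le LM/t\qquad\text{for all }t\in(0,T].
\end{equation*}
\end{prop}
\begin{proof}
Since $(z-M)_+\le M^{1-p}z^p$ for $z\ge0$, and $\mu p>1$, we have for small $\nu$
\begin{equation*}
m(0)\le R^p\nu^{\mu p}M\le\tfrac14\nu M.
\end{equation*}
Suppose that $m(t)\le\nu M$ for some $t\in(0,T]$. By Lemma \ref{smoothing},
\begin{equation}\label{conditional}
\norm{\omega(s)}_\infty\le M+C_0M/s\le LM/s\qquad\text{for }0<s\le t.
\end{equation}
So Lemma \ref{flux} applies at all times up to $t$, with $\theta=\omega$ and $\beta(z)=(\abs z-M)_+$. Together with Lemma \ref{boundary}, it gives
\begin{equation*}
m(t)\le m(0)+12\,T^{1/3}\nu^\sigma\Lambda\,m(t)\le\left(\tfrac14+C\nu^{\sigma-q}\right)\nu M\le\tfrac12\nu M
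\end{equation*}
for small $\nu$. Thus the continuous function $m$ starts below $\frac12\nu M$ and takes no value in $(\frac12\nu M,\nu M]$. It follows that $m(T)\le\nu M$, and \eqref{conditional} holds with $t=T$.
\end{proof}

\section{Uniform vorticity bound}
Lemma \ref{flux} is now available on all of $(0,T]$. It gives the uniform bound and the comparison with the homogeneous Dirichlet problem in one step.

\begin{prop}\label{comparison}
For small $\nu$, every admissible solution satisfies $\sup_t\norm{\omega(t)}_\rho\le C$ and
\begin{equation}\label{compare}
\norm{\omega(t)-Q(t,0)f}_\rho^\rho\le\norm{\omega(0)-f}_\rho^\rho+C\nu^{\sigma-\rho q}\,t^{1/3}
\end{equation}
for all $f\in C_c^\infty(\Omega)$ and $t\in[0,T]$.
\end{prop}
\begin{proof}
Let $Y=\sup_t\norm{\omega(t)}_\rho^\rho<\infty$. The regular solution $\theta=\omega-Q(\cdot,0)f$ has the same trace as $\omega$. By the trace theorem and Lemma \ref{biot},
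\begin{equation*}
\int_{\partial\Omega}\abs\theta^\rho\,dS\le\Lambda^\rho\int_{\partial\Omega}\abs u^\rho\,dS\le C\nu^{-\rho q}\,Y.
\end{equation*}
Proposition \ref{sup} and Lemma \ref{flux} with $\beta=\abs\cdot^\rho$ give \eqref{compare} with $CY$ in place of $C$. For $f=0$, this implies $Y\le C+C\nu^{\sigma-\rho q}Y$. Since $\sigma>\rho q$, we get $Y\le C$ for small $\nu$.
\end{proof}

The next lemma reduces Theorem \ref{main} to admissible solutions. It also supplies the time continuity of $\omega^\nu$ that is implicit in the statement.

\begin{lem}\label{approx}
Fix a small $\nu$. The weak solution $u^\nu$ of Theorem \ref{main} is a limit of admissible solutions in $C([0,T];W^{1,\rho}(\Omega))$.
\end{lem}
\begin{proof}
By Theorem \ref{known} and Lemma \ref{energy}, there are admissible solutions $u_j$ with $\omega_j(0)\to\omega_0$ in $L^p(\Omega)$ and $u_j\to u^\nu$ in $C([0,T];H)$. By Lemma \ref{biot}, it is enough to show that $\omega_j$ is a Cauchy sequence in $C([0,T];L^\rho(\Omega))$. As $[0,T]$ is compact, this follows if $\omega_j(t_j)\to\omega^\nu(t)$ in $L^\rho(\Omega)$ whenever $t_j\to t$ along a subsequence. That convergence holds in distributions, hence weakly in $L^\rho(\Omega)$ by Proposition \ref{comparison}.

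If $t=0$, then \eqref{compare} with $f=0$ gives $\limsup_j\norm{\omega_j(t_j)}_\rho\le\norm{\omega_0}_\rho$, and the convergence is strong by uniform convexity. If $t>0$, then $\omega_j$ and $u_j$ are bounded on $[t/2,T]\times\Omega$ uniformly in $j$, by Proposition \ref{sup} and Lemma \ref{biot}. By Proposition \ref{holder}, the functions $\omega_j(t_j)$ with $j$ large are uniformly bounded and locally equicontinuous in $\Omega$. So they are precompact in $L^\rho(\Omega)$, and again the convergence is strong.
\end{proof}

\section{Strong convergence of vorticity}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu_k\to0$. By Lemma \ref{approx}, for large $k$ there are admissible solutions $u^k$ with viscosity $\nu_k$ such that $u^k-u^{\nu_k}\to0$ in $C([0,T];W^{1,\rho}(\Omega))$. It suffices to prove convergence for $u^k$. Their vorticities satisfy $\omega^k(0)\to\omega_0$ in $L^\rho(\Omega)$.

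\textit{Step 1: Convergence of the velocities.} By Proposition \ref{comparison} and Lemma \ref{biot}, $u^k$ is bounded in $L^\infty(0,T;W^{1,\rho}(\Omega))$. Since $\rho>1$, the space $W^{1,\rho}(\Omega)$ embeds compactly into $L^2(\Omega)$. Equip $Z=V\cap C^1(\overline\Omega)$, which is dense in $H$, with the $C^1$ norm. By \eqref{weak} and the trace theorem,
\begin{equation*}
\abs{\frac d{dt}\int_\Omega u^k\cdot\phi\,dx-\int_\Omega u^k\otimes u^k:\nabla\phi\,dx}\le C\nu_k^{1-q}\norm\phi_Z\qquad\text{for }\phi\in Z.
\end{equation*}
Thus $\partial_tu^k$ is bounded in $L^\infty(0,T;Z')$. By Proposition \ref{aubin}, a subsequence converges in $C([0,T];H)$ to some $u\in L^\infty(0,T;W^{1,\rho}(\Omega))$ with $u(0)=K_\Omega(\omega_0)$. The same inequality shows that $u$ is a weak solution of \eqref{euler}. We keep this subsequence, write $Q^k$ for the operator $Q$ with drift $u^k$ and viscosity $\nu_k$, and let $U$ be the transport operator of Proposition \ref{transport} with drift $u$.

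\textit{Step 2: The linear problem with smooth data.} Let $f\in C_c^\infty(\Omega)$, $a^k=Q^k(\cdot,0)f$, and $a=Uf$. We have $\abs{a^k}\le\norm f_\infty$, and for $\phi\in C_c^\infty(\Omega)$ the derivative
\begin{equation*}
\frac d{dt}\int_\Omega a^k\phi\,dx=\int_\Omega a^k\,(u^k\cdot\nabla\phi+\nu_k\Delta\phi)\,dx
\end{equation*}
is bounded uniformly in $k$ and $t$. By the Arzel\`a--Ascoli theorem, every subsequence of $a^k$ has a further subsequence that converges weakly in $L^2(\Omega)$, uniformly in time. By Step 1, the limit is a bounded solution of the transport equation with datum $f$, so it equals $a$. Hence the whole sequence converges to $a$ in this sense. Since $\norm{a^k(t)}_2\le\norm f_2=\norm{a(t)}_2$,
\begin{equation*}
\norm{a^k(t)-a(t)}_2^2\le2\int_\Omega\bigl(a(t)-a^k(t)\bigr)\,a(t)\,dx.
\end{equation*}
The right-hand side tends to zero uniformly in $t$, because $a([0,T])$ is compact in $L^2(\Omega)$. In view of the uniform bound, $a^k\to a$ in $C([0,T];L^\rho(\Omega))$.

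\textit{Step 3: Convergence of the vorticities.} Choose $f_i\in C_c^\infty(\Omega)$ with $f_i\to\omega_0$ in $L^p(\Omega)$. Since $U$ is linear and preserves the $L^p$ norm, $Uf_i$ converges in $C([0,T];L^p(\Omega))$ to some $\omega$ with $\omega(0)=\omega_0$ and $\norm{\omega(t)}_p=\norm{\omega_0}_p$ for all $t$. For bounded $\beta$, identity \eqref{renormalized} passes to the limit by dominated convergence, so $\omega$ is a renormalized solution. Write
\begin{equation*}
\omega^k-\omega=\bigl(\omega^k-Q^k(\cdot,0)f_i\bigr)+\bigl(Q^k(\cdot,0)f_i-Uf_i\bigr)+\bigl(Uf_i-\omega\bigr).
\end{equation*}
By \eqref{compare} and Step 2,
\begin{equation*}
\limsup_{k\to\infty}\,\sup_t\norm{\omega^k(t)-\omega(t)}_\rho\le\norm{\omega_0-f_i}_\rho+\sup_t\norm{Uf_i(t)-\omega(t)}_\rho.
\end{equation*}
Letting $i\to\infty$ shows that $\omega^k\to\omega$ in $C([0,T];L^\rho(\Omega))$. By Lemma \ref{biot}, $u^k\to K_\Omega(\omega)$ in $C([0,T];W^{1,\rho}(\Omega))$. Therefore $u=K_\Omega(\omega)$ belongs to $C([0,T];W^{1,p}(\Omega))$, and $\curl u=\omega$.
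\end{proof}

\begin{proof}[Proof of Corollary \ref{energy-cor}]
By Lemma \ref{approx}, the $L^\infty$ and $L^\rho$ bounds of Propositions \ref{sup} and \ref{comparison} hold for $\omega^\nu$. With $r=\min\set{\rho,2}>1$,
\begin{equation*}
\nu\int_0^T\norm{\nabla u^\nu}_2^2\,dt\le C\nu\int_0^T\norm{\omega^\nu}_r^r\norm{\omega^\nu}_\infty^{2-r}\,dt\le C\nu\int_0^T(M/t)^{2-r}\,dt\le C\nu^{1-\mu}.
\end{equation*}
By \eqref{lady} and Lemma \ref{energy}, $\nu\Lambda\norm{u^\nu}_{L^2(\partial\Omega)}^2\le\nu\norm{\nabla u^\nu}_2^2+C\nu^{1-2q}$, so the boundary term vanishes too. Finally, integrate \eqref{difference} in time with $v=0$ and let $\nu=\nu_k\to0$.
\end{proof}

\appendix
\section{Auxiliary results}\label{appendix}
The first statement combines the $W^{2,r}$ estimate for the Dirichlet problem \cite[Theorem 9.15 and Lemma 9.17]{gilbarg} with the Sobolev and Morrey embeddings.

\begin{lem}[Biot--Savart estimates]\label{biot}
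For $1<r<\infty$, the operator $K_\Omega$ is bounded from $L^r(\Omega)$ to $W^{1,r}(\Omega)\cap H$. For $0<\gamma<1$, it is bounded from $L^\infty(\Omega)$ to $C^{0,\gamma}(\overline\Omega)$. As $\Omega$ is simply connected, $v=K_\Omega(\curl v)$ for all $v\in V$.
\end{lem}

\begin{lem}[Poisson kernel]\label{poisson}
The Poisson kernel $P(x,y)$, $x\in\Omega$, $y\in\partial\Omega$, is positive and harmonic in $x$, and
\begin{equation*}
\int_{\partial\Omega}P\,dS_y=1,\qquad P\le\frac{C\,d(x)}{\abs{x-y}^2}\le\frac C{\abs{x-y}},\qquad\abs{\nabla_xP}\le\frac C{\abs{x-y}^2}.
\end{equation*}
For $f\in L^\infty(\Omega)$, we have $K_\Omega(f)\cdot\tau(y)=\int_\Omega P(x,y)f(x)\,dx$.
\end{lem}
\begin{proof}
The size bound is classical; see \cite[Theorem 1]{krantz}. The gradient bound follows from it, since a positive harmonic function $h$ satisfies $\abs{\nabla h}\le2h/d$. If $K_\Omega(f)=\nabla^\perp\psi$, then $K_\Omega(f)\cdot\tau=\partial_n\psi$. Green's identity gives $\int_{\partial\Omega}g\,\partial_n\psi\,dS=\int_\Omega hf\,dx$ for every smooth $g$ with harmonic extension $h=\int_{\partial\Omega}P(\cdot,y)g(y)\,dS_y$. This is the last assertion.
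\end{proof}

\begin{prop}[Interior H\"older estimate {\cite[Chapter III, Theorem 10.1]{lsu}}]\label{holder}
Let $\theta\in C([s,T];L^2(\Omega))\cap L^2(s,T;H^1(\Omega))$ solve \eqref{ad} on $(s,T)\times\Omega$, with $\abs\theta+\abs v\le N$. On each compact subset of $(s,T]\times\Omega$, the function $\theta$ is H\"older continuous, with exponent and norm controlled by $\nu$, $N$, and the distance of the subset from the parabolic boundary.
\end{prop}

\begin{prop}[Aubin--Lions lemma {\cite[Corollary 4]{simon}}]\label{aubin}
Let $X_0\hookrightarrow X\hookrightarrow X_1$ be Banach spaces, the first embedding being compact. A family that is bounded in $L^\infty(0,T;X_0)$, with time derivatives bounded in $L^\infty(0,T;X_1)$, is precompact in $C([0,T];X)$.
\end{prop}

The last statement is the DiPerna--Lions theorem \cite{diperna} for bounded solutions. For bounded domains, see \cite{boyer}, in particular Theorem 3.1 there.

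\begin{prop}[Transport equation]\label{transport}
Let $u\in L^\infty(0,T;W^{1,\rho}(\Omega)\cap H)$ and $f\in L^\infty(\Omega)$. The equation $\partial_ta+\diverg(ua)=0$ in $(0,T)\times\Omega$ has exactly one bounded distributional solution $a=Uf$ with $a(0)=f$. It lies in $C([0,T];L^r(\Omega))$ for all $r<\infty$, and
\begin{equation}\label{renormalized}
\int_0^T\!\!\int_\Omega\beta(a)\,(\partial_t\phi+u\cdot\nabla\phi)\,dx\,dt+\int_\Omega\beta(f)\,\phi(0)\,dx=0
\end{equation}
for all $\beta\in C^1(\R)$ and $\phi\in C_c^\infty([0,T)\times\overline\Omega)$. In particular, $\norm{a(t)}_r=\norm f_r$ for $1<r<\infty$ and all $t$.
\end{prop}

A possibly unbounded function $a$ is a \emph{renormalized solution} with datum $f$ if it satisfies \eqref{renormalized} for all bounded $\beta\in C^1(\R)$.

\begin{thebibliography}{99}
\bibitem{boyer} F.~\textsc{Boyer}. Trace theorems and spatial continuity properties for the solutions of the transport equation, Differential Integral Equations 18, 891--934, 2005.
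\bibitem{chemetov} N.~V.~\textsc{Chemetov}, F.~\textsc{Cipriano}. The inviscid limit for the Navier--Stokes equations with slip condition on permeable walls, J. Nonlinear Sci. 23, 731--750, 2013.
\bibitem{ciampa} G.~\textsc{Ciampa}, G.~\textsc{Crippa}, S.~\textsc{Spirito}. Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit, Arch. Ration. Mech. Anal. 240, 295--326, 2021.
\bibitem{clopeau} T.~\textsc{Clopeau}, A.~\textsc{Mikeli\'c}, R.~\textsc{Robert}. On the vanishing viscosity limit for the 2D incompressible Navier--Stokes equations with the friction type boundary conditions, Nonlinearity 11, 1625--1636, 1998.
\bibitem{demmel} J.~\textsc{Demmel}. 2D Navier--Stokes with viscosity-dependent Navier slip: strong convergence for unbounded initial velocity, arXiv:2611.05212, 2026.
\bibitem{demmel-wiedemann} J.~\textsc{Demmel}, E.~\textsc{Wiedemann}. Strong solutions and applications to the inviscid limit for 2D Navier--Stokes with Navier slip, arXiv:2511.04368.
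\bibitem{diperna} R.~J.~\textsc{DiPerna}, P.-L.~\textsc{Lions}. Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98, 511--547, 1989.
\bibitem{evans} L.~C.~\textsc{Evans}. Partial Differential Equations, 2nd ed., American Mathematical Society, 2010.
\bibitem{gilbarg} D.~\textsc{Gilbarg}, N.~S.~\textsc{Trudinger}. Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{kelliher} J.~P.~\textsc{Kelliher}. Navier--Stokes equations with Navier boundary conditions for a bounded domain in the plane, SIAM J. Math. Anal. 38, 210--232, 2006.
\bibitem{krantz} S.~G.~\textsc{Krantz}. Calculation and estimation of the Poisson kernel, J. Math. Anal. Appl. 302, 143--148, 2005.
\bibitem{lsu} O.~A.~\textsc{Ladyzhenskaya}, V.~A.~\textsc{Solonnikov}, N.~N.~\textsc{Ural'tseva}. Linear and Quasilinear Equations of Parabolic Type, American Mathematical Society, 1968.
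\bibitem{lieberman} G.~M.~\textsc{Lieberman}. Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{lopes} M.~C.~\textsc{Lopes Filho}, H.~J.~\textsc{Nussenzveig Lopes}, G.~\textsc{Planas}. On the inviscid limit for two-dimensional incompressible flow with Navier friction condition, SIAM J. Math. Anal. 36, 1130--1141, 2005.
\bibitem{nash} J.~\textsc{Nash}. Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80, 931--954, 1958.
\bibitem{seis} H.~J.~\textsc{Nussenzveig Lopes}, C.~\textsc{Seis}, E.~\textsc{Wiedemann}. On the vanishing viscosity limit for 2D incompressible flows with unbounded vorticity, Nonlinearity 34, 3112--3121, 2021.
\bibitem{simon} J.~\textsc{Simon}. Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146, 65--96, 1987.
\end{thebibliography}
\end{document}
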